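\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eul}{{\widehat X}}
\newcommand{\ut}{{\underline t}}
\newcommand{\uT}{{\underline T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}
\title[Cauchy-driven SDEs with discontinuous drift coefficient]{Strong solutions and Euler approximation of Cauchy-driven SDEs with discontinuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
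We study scalar stochastic differential equations (SDEs) with additive Cauchy noise. This is the critical case, in which drift and noise scale in the same way. Pathwise uniqueness is classical for bounded continuous drift coefficients, and strong error rates of the Euler scheme are known for H\"older exponents larger than $1/2$. We prove that for every bounded measurable drift coefficient, of arbitrary size, the equation has a unique strong solution and the Euler scheme converges to it. The rate is polynomial as soon as the drift coefficient has any positive fractional regularity. For piecewise Lipschitz coefficients we obtain every $L_1$-order below $1$, unless the equation starts at an upward jump of the drift coefficient. In that case we obtain the order $1-\theta$, where $\pi\theta$ is the jump of the arctangent of the drift coefficient, and we show that no method based on an equidistant grid can do better in general.
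\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Cauchy process, i.e., a L\'evy process with $\EE[e^{iuL_t}]=e^{-t|u|}$, and consider the scalar stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+dL_t,\quad t\ge 0,\\
X_0&=x_0
\end{aligned}
\end{equation}
with $x_0\in\R$ and a bounded measurable drift coefficient $\mu\colon\R\to\R$. We ask whether \eqref{sde} has a unique strong solution if $\mu$ is discontinuous, and how well this solution is approximated by the Euler scheme
\begin{equation}\label{euler}
\eul_{n,t}=x_0+\int_0^t\mu(\eul_{n,\lfloor ns\rfloor/n})\,ds+L_t,\quad t\ge0,\ n\in\N.
\end{equation}

For Brownian noise both questions are well understood. Well-posedness is due to Zvonkin~\cite{Z74}. For piecewise smooth coefficients, M\"uller-Gronbach and Yaroslavtseva constructed a method of strong order $3/4$ in~\cite{MGY22} and showed in~\cite{MGY23} that this order is optimal for non-adaptive methods. See~\cite{MGY24} for a survey and~\cite{PSS23} for jump-diffusions with a non-degenerate Brownian part.

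For symmetric $\alpha$-stable noise, Tanaka, Tsuchiya and Watanabe~\cite{TTW74} proved in 1974 that pathwise uniqueness holds for all bounded measurable $\mu$ if $\alpha>1$ and for all bounded continuous $\mu$ if $\alpha=1$. They also showed that for $\alpha<1$ it may fail even for H\"older continuous $\mu$. Later work covers distributional drifts for $\alpha>1$, see~\cite{ABM20}, and H\"older drifts with exponent larger than $1-\alpha/2$ in any dimension, see~\cite{P12,CZZ21}. For $\alpha=1$ the drift term has the same order as the generator of the noise, so that perturbation arguments need $\mu$ to have small local oscillation. See~\cite{T70} for small measurable drifts and~\cite{CMP20} for continuous drifts in $\R^d$. Strong error rates of the Euler scheme for L\'evy-driven SDEs with irregular drift are obtained in~\cite{MX18,KS19,BDG22}. For Cauchy noise these results require $\mu$ to be H\"older continuous with an exponent larger than $1/2$.

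Our first result needs neither continuity nor smallness of $\mu$. It follows from Theorem~\ref{T3} in Section~\ref{S3}.

\begin{theorem}\label{T1}
Let $\mu$ be bounded and measurable. Then \eqref{sde} has a strong solution $X$, pathwise uniqueness holds, and
\[
\lim_{n\to\infty}\EE\Bigl[\,\sup_{t\in[0,1]}|X_t-\eul_{n,t}|\Bigr]=0.
\]
The convergence has a polynomial rate if, in addition, $\mu$ is H\"older continuous of some positive order, has bounded variation, or belongs to $W^{s,1}(\R)$ for some $s>0$.
\end{theorem}

The supremum in Theorem~\ref{T1} is at most $2\sup|\mu|$, so the same statements hold for all of its moments.

Much better rates are available under the following assumption.
\begin{itemize}
\item[(A)] $\mu$ is bounded, and there exist $k\in\N_0$ and real numbers $\xi_1<\dots<\xi_k$ such that $\mu$ is Lipschitz continuous on each component of $\R\setminus\{\xi_1,\dots,\xi_k\}$.
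\end{itemize}
In this case we put
\begin{equation}\label{theta}
\theta(x)=\frac{\arctan\mu(x+)-\arctan\mu(x-)}{\pi}\in(-1,1),\quad x\in\R.
\end{equation}
The next result is contained in Theorem~\ref{T4} in Section~\ref{S4}.

\begin{theorem}\label{T2}
Assume (A). For every $\eps>0$ there exists $c\in(0,\infty)$ such that for all $n\in\N$,
\[
\EE\Bigl[\int_0^1|X_t-\eul_{n,t}|\,dt\Bigr]\le c\cdot n^{-1+\max(\eps,\theta(x_0))}.
\]
\end{theorem}

As an example take
\begin{equation}\label{ex}
dX_t=\nu\cdot\sgn(X_t)\,dt+dL_t
\end{equation}
with $\nu\in\R$. If $x_0\neq0$ or $\nu\le 0$, then Theorem~\ref{T2} yields every order below $1$. If $x_0=0$ and $\nu>0$, it yields the order $1-\frac2\pi\arctan\nu$, and Theorem~\ref{T5} shows that no method based on an equidistant grid achieves a higher one. Thus, in contrast to the Brownian case, the optimal order depends on the height of the jump and may be arbitrarily small.

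We follow the strategy of~\cite{MGY22}, which has two steps. First the jumps of $\mu$ are removed by an increasing transformation $G$ of the state space, an idea that goes back to~\cite{Z74,LS16}. Then occupation time estimates are used to control the steps in which the scheme passes from one side of a discontinuity to the other. For Cauchy noise $G$ cannot be chosen bi-Lipschitz. Its derivative is the real part of a holomorphic function $\Psi$ on the upper half-plane with boundary argument $\arctan\mu$, and for large $\mu$ it is only slightly better than locally integrable. Hence It\^o's formula does not apply. Instead we multiply $\Psi$ by the Cauchy transform of the occupation measure of the solution. Because this measure is positive, the argument of the product stays away from $\pm\pi$. This is enough to justify the transformation without any bound on the size of $\mu$.

Several ingredients are borrowed. The Cauchy process with drift is the boundary trace of an obliquely reflected planar Brownian motion. The function $\Psi$ is a standard tool for that process, see~\cite{R91,BCMR17}, and the test functions in Lemma~\ref{Locc} are of the type used in~\cite{VW85}. Lemma~\ref{L2} is a variant of the theorem that positive $H^{1/2}$ functions are constant~\cite{NN67}. Passing to the maximum and the minimum of two solutions is classical, see, e.g.,~\cite{LG83}, and our lower bound uses a coupling of noise as in~\cite{HJ19,MGY23}. Oblique reflection with irregular coefficients was also studied by Tsuchiya~\cite{T80}. We know of no statement of Theorem~\ref{T1} in this literature, but we cannot exclude that its uniqueness part can be derived from it. We are not aware of any earlier error bound for \eqref{sde} with discontinuous $\mu$.

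The paper is organized as follows. Section~\ref{S2} fixes the notation. In Section~\ref{S3} we introduce the transformation and state the results for measurable $\mu$. Section~\ref{S4} contains the upper and lower error bounds under assumption (A), which are discussed in Section~\ref{S5}. The main proofs are given in Section~\ref{S6}. Three analytic lemmas are proved in Section~\ref{S7}.

\section{Notation}\label{S2}

Let $\HH=\{z\in\mathbb C\colon\Im z>0\}$. For $z=x+iy\in\HH$ we put
\[
P_z(u)=\frac{y}{\pi((u-x)^2+y^2)},\qquad P_z[f]=\int f(u)P_z(u)\,du.
\]
Integrals without limits are Lebesgue integrals over $\R$. Note that $P_{it}$ is the density of $L_t$ and that
\begin{equation}\label{harn}
P_i/y\le P_{iy}\le y\cdot P_i\quad\text{for }y\ge1.
\end{equation}
We use principal values of arguments and powers. A holomorphic function on $\HH$ and its non-tangential boundary values are denoted by the same symbol. The letter $c$ stands for positive constants that may change from line to line and never depend on $n$. We write $f\asymp g$ if $g/c\le f\le cg$. For $n\in\N$ we put $h=1/n$ and $\ut=\lfloor nt\rfloor/n$, and we often write $\eul$ for $\eul_n$.

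\section{SDEs with bounded measurable drift coefficient}\label{S3}

Let $(\Omega,\F,\PP)$ be a probability space with a normal filtration $(\F_t)_{t\ge0}$ and let $L$ be an $(\F_t)$-Cauchy process. Fix $K\ge1$ with $|\mu|\le K$, fix $p\in(1,2)$ with $p\cdot\arctan K<\pi/2$, and put $q=1-1/p$. Let $T$ be exponentially distributed with a parameter $\lambda\ge1$ and independent of $\F_\infty$.

By $\A_K$ we denote the set of all processes
\[
Y_t=Y_0+\int_0^t\beta_s\,ds+L_t,\quad t\ge0,
\]
where $Y_0$ is $\F_0$-measurable and the drift $\beta$ is progressively measurable with $|\beta|\le K$. Every solution of \eqref{sde} and every Euler scheme belongs to $\A_K$. If $Y,Y'\in\A_K$ have drifts $\beta,\beta'$, then the paths of $Y-Y'$ are $2K$-Lipschitz continuous. Hence $Y^1=\max(Y,Y')$ and $Y^2=\min(Y,Y')$ belong to $\A_K$, with drifts $\beta^1,\beta^2$ given by
\begin{equation}\label{maxmin}
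(\beta^1_t,\beta^2_t)=(\beta_t,\beta'_t)\text{ if }Y_t\ge Y'_t,\qquad(\beta^1_t,\beta^2_t)=(\beta'_t,\beta_t)\text{ otherwise}.
\end{equation}

The transformation rests on two facts about functions with values in a sector. Their proofs are given in Section~\ref{S7}.

\begin{lemma}\label{L1}
Let $f\colon\HH\to\mathbb C\setminus\{0\}$ be holomorphic with $|\arg f|\le\arctan K$. Then $f$ has finite non-zero boundary values almost everywhere, and $f(z)=P_z[f]$ for all $z\in\HH$. Moreover, with $c$ depending only on $K$ and $p$,
\[
P_i[|f|^p]\le c\,|f(i)|^p\quad\text{and}\quad|f(iy)|\le c\,y^{1/p}|f(i)|\text{ for all }y\ge1.
\]
\end{lemma}

\begin{lemma}\label{L2}
Let $f\colon\HH\to\mathbb C\setminus\{0\}$ be holomorphic with $\sup|\arg f|<\pi$. Then $f$ has finite boundary values almost everywhere. If they satisfy $P_i[|\Im f|]<\infty$, then $\Im f(z)=P_z[\Im f]$ for all $z\in\HH$.
\end{lemma}

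For a measurable function $b\colon\R\to[-K,K]$ we define
\[
\Psi_b(z)=\exp\Bigl(\frac1\pi\int\Bigl(\frac1{u-z}-\frac u{1+u^2}\Bigr)\arctan b(u)\,du\Bigr),\quad z\in\HH.
\]
Then $\arg\Psi_b(z)=P_z[\arctan b]$ and $|\Psi_b(i)|=1$. Thus, almost everywhere on $\R$,
\[
\Psi_b=g_b\cdot(1+ib),\quad\text{where }g_b=\Re\Psi_b>0.
\]
Applying Lemma~\ref{L1} to $\Psi_b$ and to $1/\Psi_b$ we get, uniformly in $b$,
\begin{equation}\label{psi}
P_i[|\Psi_b|^p]+P_i[1/g_b]\le c\quad\text{and}\quad|\Psi_b(iy)|\le c\,y^{1/p}\text{ for }y\ge1.
\end{equation}
The transformation associated with $b$ is the strictly increasing function $G_b(x)=\int_0^xg_b(u)\,du$. The following proposition replaces It\^o's formula for $G_b$.

\begin{prop}\label{P1}
Let $Y^1,Y^2\in\A_K$ have drifts $\beta^1,\beta^2$. Assume that $Y^1\ge Y^2$ and that $Y^1_0-Y^2_0$ is bounded, and put
\[
D_0(u)=\PP(Y^2_0\le u<Y^1_0),\qquad D_T(u)=\PP(Y^2_T\le u<Y^1_T).
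\]
Then $Y^1_T$ and $Y^2_T$ have Lebesgue densities. Let $b\colon\R\to[-K,K]$ be measurable, assume that $\int g_bD_0<\infty$, and assume that the random variables
\[
Z^j=g_b(Y^j_T)\cdot(\beta^j_T-b(Y^j_T)),\quad j=1,2,
\]
are integrable. Then $\int g_bD_T<\infty$ and
\begin{equation}\label{ito}
\lambda\int g_b\cdot(D_T-D_0)=\EE[Z^1-Z^2].
\end{equation}
\end{prop}

Observe that $\int g_bD_T=\EE[G_b(Y^1_T)-G_b(Y^2_T)]$ and $\int D_T=\EE[Y^1_T-Y^2_T]$.

The same technique shows that \eqref{sde} is stable with respect to its residual. For $Y\in\A_K$ with drift $\beta$ put
\[
\rho(Y)=\int_0^\infty e^{-t}\,\EE\bigl[|\beta_t-\mu(Y_t)|\bigr]\,dt.
\]

\begin{prop}\label{P2}
There exist $c,\kappa\in(0,\infty)$, depending only on $K$, such that for all $Y,Y'\in\A_K$ with $Y_0=Y'_0=x_0$,
\[
\EE\Bigl[\,\sup_{t\ge0}e^{-t}|Y_t-Y'_t|\Bigr]\le c\cdot(\rho(Y)+\rho(Y'))^\kappa.
\]
\end{prop}

We measure the regularity of $\mu$ by
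\[
w(r)=\sup_{|v|\le r}\int\frac{|\mu(x_0+u+v)-\mu(x_0+u)|}{1+u^2}\,du,\quad r>0.
\]
For every bounded measurable $\mu$ we have $w(r)\to0$ as $r\to0$. For the three classes of functions in Theorem~\ref{T1} the decay is polynomial.

\begin{theorem}\label{T3}
Let $\mu\colon\R\to[-K,K]$ be measurable. Then any two $(\F_t)$-adapted solutions of \eqref{sde} are indistinguishable, and there is a solution $X$ that is adapted to the augmented filtration of $L$. Moreover, there exist $c,\kappa\in(0,\infty)$, depending only on $K$, such that for all $n\in\N$,
\begin{equation}\label{rate0}
\EE\Bigl[\,\sup_{t\in[0,1]}|X_t-\eul_{n,t}|\Bigr]\le c\cdot\bigl(w(n^{-1/2})+1/n\bigr)^\kappa.
\end{equation}
\end{theorem}

Propositions~\ref{P1} and~\ref{P2} and Theorem~\ref{T3} are proved in Sections~\ref{S61} and~\ref{S62}.

\section{SDEs with piecewise Lipschitz drift coefficient}\label{S4}

For piecewise smooth $b$ the derivative $g_b$ of the transformation has power-type zeros and poles. The following lemma is proved in Section~\ref{S7}.

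\begin{lemma}\label{L3}
Let $\xi_1<\dots<\xi_k$ and $r>0$ be such that the intervals $U_j=(\xi_j-2r,\xi_j+2r)$ have disjoint closures. Let $b\colon\R\to[-K,K]$ have compact support, be infinitely differentiable on $\R\setminus\{\xi_1,\dots,\xi_k\}$ and be constant on each of the two components of $U_j\setminus\{\xi_j\}$ for every $j$. Put
\[
a_j=\bigl(\arctan b(\xi_j+)-\arctan b(\xi_j-)\bigr)/\pi.
\]
Then $g_b$ is continuously differentiable on $\R\setminus\{\xi_1,\dots,\xi_k\}$. On $U_j\setminus\{\xi_j\}$ we have
\[
g_b(x)\asymp|x-\xi_j|^{-a_j}\quad\text{and}\quad\Bigl|\frac{g_b'(x)}{g_b(x)}+\frac{a_j}{x-\xi_j}\Bigr|\le c,
\]
and outside $U_1\cup\dots\cup U_k$ we have $g_b\asymp1$ and $|g_b'|\le c$.
\end{lemma}

A suitable choice of $b$ in Proposition~\ref{P1} leads to the following bounds. Recall the definition \eqref{theta} of $\theta$.

\begin{theorem}\label{T4}
Assume (A) and let $\eps>0$. There exists $c\in(0,\infty)$ such that for all $n\in\N$,
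\begin{equation}\label{rate1}
\EE\Bigl[\int_0^1|X_t-\eul_{n,t}|\,dt\Bigr]\le c\cdot n^{-1+\max(\eps,\theta(x_0))}.
\end{equation}
If $\mu$ has no downward jumps, i.e., $\theta\ge0$ on $\R$, then there exists $c\in(0,\infty)$ such that for all $n\in\N$,
\begin{equation}\label{rate2}
\EE\Bigl[\,\sup_{t\in[0,1]}|X_t-\eul_{n,t}|\Bigr]\le c\cdot n^{-1+\max(\eps,\theta(x_0))}.
\end{equation}
\end{theorem}

The loss of $\theta(x_0)$ in the exponent cannot be avoided.

\begin{theorem}\label{T5}
Let $\nu>0$, $\mu=\nu\cdot\sgn$ and $x_0=0$, and put $\theta=\frac2\pi\arctan\nu$. There exists $c\in(0,\infty)$ such that for all $n\in\N$, all $t\in[3/4,1]$ and all random variables $V$ that are measurable with respect to $\sigma(L_s\colon s\ge1/n)$,
\[
\EE\bigl[|X_t-V|\bigr]\ge c\cdot n^{-1+\theta}.
\]
\end{theorem}

Theorems~\ref{T4} and~\ref{T5} are proved in Sections~\ref{S63} to~\ref{S65}.

\section{Discussion of the error bounds in Theorems~\ref{T3} to~\ref{T5}}\label{S5}

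Theorem~\ref{T5} applies to every measurable function of $L_{1/n},L_{2/n},\dots,L_1$, and also to $\eul_{n,t}$ for $t\ge1/n$. Hence, for the SDE \eqref{ex} with $\nu>0$ and $x_0=0$, the errors in \eqref{rate1} and \eqref{rate2} have the exact order $n^{-1+\theta}$, and the Euler scheme is optimal among all methods based on an equidistant grid. The theorem says nothing about grids that are refined near $t=0$. For $\theta(x_0)\le0$ we do not prove a lower bound.

The exponents $\kappa$ that our proofs of Proposition~\ref{P2} and Theorem~\ref{T3} produce are small, and we have not tried to optimize them. Their dependence on $K$ is necessary, however. Indeed, $w(r)\le c\,r$ for the SDE \eqref{ex}, while $1-\theta\to0$ as $\nu\to\infty$.

At a downward jump of $\mu$ the derivative of our transformation vanishes. This is why \eqref{rate1} is an estimate of the time-averaged error. We expect that the average is not needed.

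\begin{conj}
Under assumption (A), the bound in \eqref{rate1} also holds for $\EE[|X_1-\eul_{n,1}|]$.
\end{conj}

Our method uses that the state space is one-dimensional and that $\mu$ does not depend on time. It gives no information on systems or on time-dependent coefficients.

\section{Proof of Theorems~\ref{T3} to~\ref{T5}}\label{S6}

Section~\ref{S61} studies the law of $Y_T$ for $Y\in\A_K$, and Section~\ref{S62} deduces Theorem~\ref{T3}. Section~\ref{S63} provides the occupation time estimates for the Euler scheme, and Sections~\ref{S64} and~\ref{S65} use the transformation to prove Theorems~\ref{T4} and~\ref{T5}.

We use two elementary facts throughout. First, let $f\in C^2(\R)$ have bounded first and second derivatives and satisfy $|f(x+v)-f(x)|\le c|v|^\gamma$ for all $x$, all $|v|\ge1$ and some $\gamma<1$. Then It\^o's formula gives, for every $Y\in\A_K$ with drift $\beta$,
\begin{equation}\label{dynkin}
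\lambda\,\EE[f(Y_T)-f(Y_0)]=\EE[\beta_Tf'(Y_T)+\mathcal Lf(Y_T)],
\end{equation}
where $\mathcal Lf(x)=\lim_{t\downarrow0}\EE[f(x+L_t)-f(x)]/t$.

Second, for $|v|\le K$ the linear map $(s,u)\mapsto(s,u-sv)$ and its inverse have norm at most $1+K$. Hence, for $s\in(0,h]$ and $\ell\in\N_0$, the conditional density $\pi_s(y,\cdot)$ of $\eul_{\ell h+s}$ given $\eul_{\ell h}=y$ satisfies
\begin{equation}\label{dens}
\pi_s(y,x)=P_{is}(x-y-s\mu(y))\asymp P_{is}(x-y),
\end{equation}
with constants that depend only on $K$.

\subsection{Occupation densities and proof of Proposition~\ref{P1}}\label{S61}

For $Y\in\A_K$ with drift $\beta$ we put
\[
\Phi(z)=\frac i\pi\,\EE\Bigl[\frac1{z-Y_T}\Bigr],\quad z\in\HH,\qquad F(u)=\PP(Y_0\le u)-\PP(Y_T\le u),\quad u\in\R,
\]
and we let $\bar\beta\colon\R\to[-K,K]$ be a measurable version of $u\mapsto\EE[\beta_T\,|\,Y_T=u]$. Note that $\Re\Phi(z)=\EE[P_z(Y_T)]>0$, $|\Phi(z)|\le1/(\pi\Im z)$ and $|F|\le1$.

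\begin{lemma}\label{L4}
$Y_T$ has a density $m$, and $P_i[m^p]\le c$ with $c$ depending only on $K$, $p$ and $\lambda$. If $b\colon\R\to[-K,K]$ is measurable and $P_i[g_b|\bar\beta-b|m]<\infty$, then for all $z\in\HH$,
\begin{equation}\label{key}
\Im\bigl(\Phi(z)\Psi_b(z)\bigr)=P_z\bigl[g_b\cdot(\lambda F-(\bar\beta-b)m)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
For $z=x+iy\in\HH$ let $f_z(u)=\int_u^\infty P_z(v)\,dv$. Then $f_z'=-P_z$ and $\EE[f_z(u+L_t)]=f_{z+it}(u)$, so that
\[
\mathcal Lf_z(u)=\frac{u-x}{\pi|z-u|^2}=-\Im\frac{i}{\pi(z-u)}.
\]
Since $P_z[F]=\EE[f_z(Y_0)-f_z(Y_T)]$, we obtain from \eqref{dynkin} that
\begin{equation}\label{int}
\Im\Phi(z)+\EE[\beta_TP_z(Y_T)]=\lambda P_z[F].
\end{equation}
In particular $|\Im\Phi|\le K\Re\Phi+\lambda\le K\Re(\Phi+\lambda)$, so Lemma~\ref{L1} applies to $\Phi+\lambda$. Let $m$ be the boundary value of $\Re\Phi$. Then $P_i[m^p]\le c$, and $\EE[P_z(Y_T)]=P_z[m]$ for all $z\in\HH$. A measure is determined by its Poisson integral, so $m$ is the density of $Y_T$.

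By Fatou's theorem, \eqref{int} yields $\Im\Phi+\bar\beta m=\lambda F$ almost everywhere on $\R$. Therefore, almost everywhere on $\R$,
\[
\Im(\Phi\Psi_b)=g_b\cdot(\Im\Phi+bm)=g_b\cdot(\lambda F-(\bar\beta-b)m).
\]
This function is integrable with respect to $P_i(u)\,du$, by \eqref{psi} and the assumption. On $\HH$ we have $|\arg(\Phi\Psi_b)|\le\pi/2+\arctan K<\pi$. Hence \eqref{key} follows from Lemma~\ref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
We use the index $j$ for the objects associated with $Y^j$. The densities exist by Lemma~\ref{L4}, and \eqref{key} holds for both processes because $Z^1$ and $Z^2$ are integrable. We have $F_1-F_2=D_T-D_0$. Put $e_y(u)=\pi yP_{iy}(u)=y^2/(y^2+u^2)$. Subtracting the two identities at $z=iy$ gives
\[
\pi y\Im\bigl((\Phi_1-\Phi_2)\Psi_b\bigr)(iy)=\lambda\int e_yg_b\cdot(D_T-D_0)-\EE[e_y(Y^1_T)Z^1-e_y(Y^2_T)Z^2].
\]
Since $Y^1_T-Y^2_T\le Y^1_0-Y^2_0+2KT$, we have
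\begin{equation}\label{phidiff}
|\Phi_1(iy)-\Phi_2(iy)|\le\frac{\EE[Y^1_T-Y^2_T]}{\pi y^2}\le\frac c{y^2}.
\end{equation}
By \eqref{psi} the left-hand side of the previous identity is therefore at most $c\,y^{-q}$ in absolute value for $y\ge 1$. As $y\to\infty$ we have $e_y\uparrow1$, and the claim follows by monotone and dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{P2} and Theorem~\ref{T3}}\label{S62}

In this subsection $\lambda=1$, and all constants depend only on $K$ and on $p$, which we regard as a function of $K$. After a translation of $\mu$ we may assume $x_0=0$. Every $Y\in\A_K$ with $Y_0=0$ satisfies $|Y_T|\le|L_T|+KT$, and
\begin{equation}\label{tail}
\PP(|L_T|+KT>M)\le c/M\quad\text{for }M\ge1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P2}]
Since $|Y_t-Y'_t|\le2Kt$, it suffices to bound the left-hand side by $c\,\eps^\kappa$ for every $\eps\in(0,1]$ with $\rho(Y)+\rho(Y')\le\eps$. Let $Y^1$ and $Y^2$ be the maximum and the minimum of $Y$ and $Y'$. By \eqref{maxmin} we have $\rho(Y^j)\le\eps$, and hence $\int|\bar\beta_j-\mu|m_j\le\eps$ for $j=1,2$. Thus the set
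\[
A_j=\{|\bar\beta_j-\mu|m_j>\sqrt\eps\}
\]
has Lebesgue measure at most $\sqrt\eps$. Put $b_j=\bar\beta_j$ on $A_j$ and $b_j=\mu$ elsewhere. Then $|\bar\beta_j-b_j|m_j\le\sqrt\eps$ on $\R$.

We first compare $\Psi_{b_j}$ with $\Psi_\mu$. The function $\ell=\log\Psi_{b_j}-\log\Psi_\mu$ satisfies $\Re\ell(i)=0$, and $\Im\ell$ is the Poisson integral of a function that is bounded by $\pi$ and vanishes outside $A_j$. Parseval's identity on the disc gives $P_i[|\ell|^2]\le2P_i[(\Im\ell)^2]\le c\sqrt\eps$. Furthermore,
\[
|\Psi_{b_j}-\Psi_\mu|\le(|\Psi_{b_j}|+|\Psi_\mu|)\cdot\min(1,|\ell|).
\]
The exponent conjugate to $p$ is $1/q>2$. Hence H\"older's inequality and \eqref{psi} yield
\begin{equation}\label{cont}
P_i[|\Psi_{b_j}-\Psi_\mu|]\le c\,\eps^{q/2}.
\end{equation}

Let $y\ge1$ and apply \eqref{key} to $Y^j$ with $b=b_j$ and $z=iy$. We replace $\Psi_{b_j}$ by $\Psi_\mu$ on both sides. Using $\Psi_b(iy)=P_{iy}[\Psi_b]$, the bounds $|\Phi_j(iy)|\le1$ and $|F_j|\le1$, and \eqref{harn}, \eqref{psi} and \eqref{cont}, we get
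\[
\bigl|P_{iy}[g_\mu F_j]-\Im(\Phi_j\Psi_\mu)(iy)\bigr|\le c\,y\,\eps^{q/2}.
\]
Since $F_1-F_2=D_T\ge0$, it follows from \eqref{harn}, \eqref{psi} and \eqref{phidiff} that
\[
P_i[g_\mu D_T]\le y\,P_{iy}[g_\mu D_T]\le c\,(y^{-q}+y^2\eps^{q/2}).
\]
The choice $y=\eps^{-q/6}$ gives $P_i[g_\mu D_T]\le c\,\eps^{q^2/6}$. By the Cauchy-Schwarz inequality, $D_T\le1$ and \eqref{psi},
\[
P_i[D_T]\le P_i[g_\mu D_T]^{1/2}\,P_i[1/g_\mu]^{1/2}\le c\,\eps^{q^2/12}.
\]
For $M\ge1$ we conclude with \eqref{tail} that
\[
\int D_T\le\pi(1+M^2)P_i[D_T]+\EE\bigl[2KT\cdot1_{\{|L_T|+KT>M\}}\bigr]\le c\,(M^2\eps^{q^2/12}+M^{-1/2}).
\]
The choice $M=\eps^{-q^2/30}$ yields $\EE[|Y_T-Y'_T|]\le c\,\eps^{q^2/60}$.

Finally, $\Delta=Y-Y'$ is $2K$-Lipschitz continuous with $\Delta_0=0$. Hence, for all $t\ge0$,
\[
\int_0^\infty e^{-s}|\Delta_s|\,ds\ge e^{-t}\Delta_t^2/(4K)\ge(e^{-t}\Delta_t)^2/(4K),
\]
and the claim follows with $\kappa=q^2/120$.
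\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{maxmin}, the maximum $Y^1$ and the minimum $Y^2$ of two solutions are again solutions. Proposition~\ref{P1} with $b=\mu$ gives $\int g_\mu D_T=0$. Hence $Y^1_T=Y^2_T$ almost surely. Since $Y^1-Y^2$ has continuous paths, pathwise uniqueness follows.

We next estimate $\rho(\eul_n)$. Let $f\colon\R\to[0,1]$ be measurable and let $Y\in\A_K$ with $Y_0=0$. Lemma~\ref{L4}, H\"older's inequality and \eqref{tail} give $\EE[f(Y_T)]\le c\,(M^2P_i[f]^q+1/M)$ for all $M\ge1$, and therefore
\begin{equation}\label{kry}
\EE[f(Y_T)]\le c\,P_i[f]^{q/3}.
\end{equation}
By \eqref{dens} we have $\pi_h\le c\,\pi_s$ for $s\in[h/2,h]$. Thus $\EE[f(\eul_{(\ell+1)h})]\le c\,\EE[f(\eul_{\ell h+s})]$ for these $s$ and all $\ell\in\N_0$. Integrating over $s$ and summing over $\ell$ with the weights $e^{-\ell h}$ gives
\begin{equation}\label{kry2}
\EE[f(\eul_\uT)]\le h+c\,\EE[f(\eul_T)].
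\end{equation}
For $r>0$ let $\mu_r(x)=r^{-1}\int_0^r\mu(x+v)\,dv$. This function is $2K/r$-Lipschitz continuous, and $P_i[|\mu-\mu_r|]\le w(r)$. Moreover, $\EE[|\eul_T-\eul_\uT|^{1/2}]\le c\,h^{1/2}$. Applying \eqref{kry} and \eqref{kry2} to $f=|\mu-\mu_r|/(2K)$ and using $\min(1,v)\le\sqrt v$, we obtain
\[
\rho(\eul_n)=\EE\bigl[|\mu(\eul_T)-\mu(\eul_\uT)|\bigr]\le c\,\bigl(w(r)^{q/3}+h+(h/r)^{1/2}\bigr).
\]
With $r=\sqrt h$ this becomes
\begin{equation}\label{res}
\rho(\eul_n)\le c\,\bigl(w(n^{-1/2})^{q/3}+n^{-1/4}\bigr).
\end{equation}

By \eqref{res} and Proposition~\ref{P2}, the processes $\eul_n-L$ form a Cauchy sequence with respect to the norm $\EE[\sup_{t\ge0}e^{-t}|\cdot|]$. Denote the limit by $X-L$. It has $K$-Lipschitz continuous paths and is adapted to the augmented filtration of $L$, so that $X\in\A_K$. By \eqref{kry}, for every $r>0$,
\[
\EE\bigl[|\mu(\eul_{n,T})-\mu(X_T)|\bigr]\le c\,w(r)^{q/3}+\frac{2K}r\,\EE\bigl[|\eul_{n,T}-X_T|\bigr].
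\]
Letting first $n\to\infty$ and then $r\to0$, we see that the left-hand side tends to zero. Together with \eqref{res} this allows us to pass to the limit in \eqref{euler}. Hence $X$ solves \eqref{sde}. Since $\rho(X)=0$, the estimate \eqref{rate0} follows from Proposition~\ref{P2} and \eqref{res}.
\end{proof}

\subsection{Occupation time estimates for the Euler scheme}\label{S63}

In this subsection and the next we assume (A). Constants may now depend on $\mu$, $x_0$, $\lambda$ and the exponents involved.

\begin{lemma}\label{Locc}
Let $\xi\in\R$ and $\gamma\in(-\theta(\xi),1)\setminus\{0\}$. There exists $c\in(0,\infty)$ such that for all $n\in\N$,
\[
\EE\bigl[(|\eul_\uT-\xi|+h)^{\gamma-1}\bigr]\le c\cdot\bigl(1+(|x_0-\xi|+h)^\gamma\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\xi=0$. Put $\theta=\theta(0)$ and choose $\omega$ such that $\arctan\mu(0\pm)=\omega\pm\pi\theta/2$. Let $N\ge K+1$ be a constant to be fixed below, and put
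\[
\eta=Nh,\qquad\zeta(x)=\eta-ix,\qquad f(x)=\Re\bigl(e^{i\omega}\zeta(x)^\gamma\bigr)/\gamma.
\]
The function $z\mapsto(\eta-iz)^\gamma$ is holomorphic for $\Im z>-\eta$ and grows sublinearly. Hence $\EE[f(x+L_t)]$ is obtained from $f(x)$ by replacing $\eta$ with $\eta+t$. It follows that
\[
vf'(x)+\mathcal Lf(x)=\Re\bigl((1-iv)e^{i\omega}\zeta(x)^{\gamma-1}\bigr)=Q(x,v)\,|\zeta(x)|^{\gamma-1},
\]
where
\[
Q(x,v)=\sqrt{1+v^2}\cdot\cos\bigl(\omega-\arctan v+(1-\gamma)\arctan(x/\eta)\bigr).
\]
If $v=\mu(0\pm)$ and $\pm x\ge0$, then the argument of the cosine, multiplied by $\pm1$, lies in
\[
[-\pi\theta/2,\ \pi(1-\gamma-\theta)/2]\subset(-\pi/2,\pi/2).
\]
By continuity there exist $c_0>0$ and $\delta\in(0,1)$, independent of $N$ and $n$, such that
\begin{equation}\label{Q}
Q(x,v)\ge c_0\quad\text{whenever }|v-\mu(0\pm)|\le\delta\text{ and }\pm x\ge-\delta\eta.
\end{equation}
Choose $\delta_1>0$ such that $|\mu(y)-\mu(0\pm)|\le\delta$ for $0<\pm y\le\delta_1$, and let
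\[
B=\{(x,y)\in\R^2\colon|x-y|>\delta|\zeta(x)|/2\}.
\]
Let $(x,y)\notin B$. If $0<|y|\le\delta_1$ and $xy<0$, then $|x|\le\delta(\eta+|x|)/2$, and so $|x|\le\delta\eta$. Thus \eqref{Q} applies with $v=\mu(y)$ whenever $0<|y|\le\delta_1$. If $|y|>\delta_1$, then $|\zeta(x)|\ge\delta_1/2$. Consequently, for all $x,y\in\R$,
\begin{equation}\label{Q2}
Q(x,\mu(y))\,|\zeta(x)|^{\gamma-1}\ge c_0|\zeta(x)|^{\gamma-1}-c-c\,|\zeta(x)|^{\gamma-1}\bigl(1_B(x,y)+1_{\{0\}}(y)\bigr),
\end{equation}
with $c$ independent of $N$.

On $B$ we have $|\zeta(x)|+|\zeta(y)|\le c|x-y|$. Since $|\gamma|<1$, \eqref{dens} gives $\pi_s(y,x)\le c\,h\,|\zeta(y)|^{\gamma-1}|\zeta(x)|^{-1-\gamma}$ on $B$ for $s\in(0,h]$. As $\int|\zeta|^{-2}=\pi/\eta$, we obtain
\[
\int|\zeta(x)|^{\gamma-1}1_B(x,y)\,\pi_s(y,x)\,dx\le\frac cN\,|\zeta(y)|^{\gamma-1},
\]
again with $c$ independent of $N$. On the other hand, the set $\{x\colon|x-y|\le\eta\}$ has probability at least $\PP(|L_s|\le h)\ge1/2$ under $\pi_s(y,\cdot)$, and so
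\[
\int|\zeta(x)|^{\gamma-1}\pi_s(y,x)\,dx\ge|\zeta(y)|^{\gamma-1}/8.
\]
Finally, the event $\{\eul_\uT=0\}$ has probability zero if $x_0\ne0$ and at most $\lambda h$ if $x_0=0$. We insert $(x,y)=(\eul_T,\eul_\uT)$ in \eqref{Q2}, take expectations, use \eqref{dynkin} and fix $N$ sufficiently large. This yields
\[
\frac{c_0}{16}\,\EE\bigl[|\zeta(\eul_\uT)|^{\gamma-1}\bigr]\le\lambda\,\EE[f(\eul_T)]-\lambda f(x_0)+c+c\,h^\gamma1_{\{0\}}(x_0).
\]
If $\gamma>0$, then $\EE[f(\eul_T)]\le c$ because $\EE[|L_T|^\gamma]<\infty$. If $\gamma<0$, then $|\gamma|<\theta$, so that $|\omega|+\pi|\gamma|/2<\pi/2$ and $f\le0$. It remains to note that $|f(x_0)|\le|\zeta(x_0)|^\gamma/|\gamma|$ and $|\zeta(x)|\asymp|x|+h$.
\end{proof}

Put $\theta_j=\theta(\xi_j)$ for $j=1,\dots,k$. Let $\eps\in(0,1/2)$ satisfy $\eps<1+\theta_j$ for all $j$, and $\eps<|\theta_j|$ whenever $\theta_j\neq0$. Choose a function $b$ as in Lemma~\ref{L3} with
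\begin{equation}\label{choice}
\arctan b(\xi_j\pm)=\begin{cases}\arctan\mu(\xi_j\pm),&\text{if }\theta_j\ge0,\\ \arctan\mu(\xi_j\pm)\pm\pi\eps/2,&\text{if }\theta_j<0.\end{cases}
\end{equation}
This is compatible with $|b|\le K$. We have $a_j=\theta_j$ in the first case and $a_j=\theta_j+\eps<0$ in the second. Write $g=g_b$ and
\[
S_n=\EE\bigl[g(\eul_T)\cdot|\mu(\eul_T)-\mu(\eul_\uT)|\bigr].
\]
The next estimate plays the role of the sign change estimate in~\cite[Proposition~1]{MGY22}.

\begin{prop}\label{P3}
There exists $c\in(0,\infty)$ such that $S_n\le c\cdot h^{1-\max(2\eps,\theta(x_0))}$ for all $n\in\N$.
\end{prop}

\begin{proof}
Given $\uT$, the random variable $T-\uT$ has a density on $(0,h)$ that is bounded by $c/h$. By \eqref{dens} we thus have $S_n\le c\,\EE[J(\eul_\uT)]$, where
\[
J(y)=\frac1h\int_0^h\int g(x)\,|\mu(x)-\mu(y)|\,P_{is}(x-y)\,dx\,ds.
\]
We split the inner integral into three parts, with $r$ as in Lemma~\ref{L3}. Put $d_j=|y-\xi_j|+h$ and $\Lambda=\ln(1+n)$.

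The integrals of $g$ over intervals of length one are uniformly bounded. Hence the set $\{|x-y|>r\}$ contributes at most $c\,h$.

Next, let $|x-y|\le r$ and $(x-\xi_j)(y-\xi_j)\le0$ for some $j$. Then $x\in U_j$ and $|x-y|=|x-\xi_j|+|y-\xi_j|$. Since $|a_j|<1$, the contribution of these $x$ is at most
\[
\frac ch\int_0^h\int_0^\infty\frac{s\,v^{-a_j}}{(s+v+|y-\xi_j|)^2}\,dv\,ds\le\frac ch\int_0^h\frac{s}{(s+|y-\xi_j|)^{1+a_j}}\,ds\le c\,h\,d_j^{-1-a_j}.
\]

For the remaining $x$ we have $|\mu(x)-\mu(y)|\le c|x-y|$, and hence
\[
|\mu(x)-\mu(y)|\,P_{is}(x-y)\le\frac{c\,h}{h+|x-y|}.
\]
Moreover, $g(x)\le c\,(1+\sum_{j\colon a_j>0}|x-\xi_j|^{-a_j})$. The constant term contributes at most $c\,h\Lambda$. For $a_j>0$ we treat the set $\{|x-\xi_j|\ge d_j/2\}$ and its complement separately, and we note that $h+|x-y|\ge d_j/2$ on the complement. This gives
\[
\int_{|x-y|\le r}\frac{h\,|x-\xi_j|^{-a_j}}{h+|x-y|}\,dx\le c\,h\Lambda\,d_j^{-a_j}\le c\,h\,(\Lambda^2+d_j^{-1-a_j}),
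\]
where the last step is Young's inequality. Altogether,
\[
S_n\le c\,h\Bigl(\Lambda^2+\sum_{j=1}^k\EE\bigl[(|\eul_\uT-\xi_j|+h)^{-1-a_j}\bigr]\Bigr).
\]

We apply Lemma~\ref{Locc} with $\xi=\xi_j$ and $\gamma=\eps-\theta_j$. Since $a_j+\gamma\in\{\eps,2\eps\}$ is positive, the $j$-th expectation is at most
\[
c\,h^{-a_j-\gamma}\bigl(1+(|x_0-\xi_j|+h)^\gamma\bigr).
\]
If $x_0\ne\xi_j$ or $\theta_j\le0$, this is at most $c\,h^{-2\eps}$. If $x_0=\xi_j$ and $\theta_j>0$, then $\gamma<0$ and $a_j=\theta_j$, and the bound is at most $c\,h^{-\theta_j}$.
\end{proof}

\subsection{Proof of the estimates \eqref{rate1} and \eqref{rate2}}\label{S64}

It suffices to prove both estimates with $2\eps$ in place of $\eps$, for all $\eps$ as in Section~\ref{S63}. Let $b$ and $g$ be as above. The drift coefficient of the transformed equation, as a function of the original state, is
\[
R=g\cdot(\mu-b),
\]
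where we put $R(\xi_j)=0$. We claim that $R$ is bounded and locally absolutely continuous and that there exist $c_1>0$ and $\lambda_0\ge1$ with
\begin{equation}\label{R}
R'\le\lambda_0g-c_1\quad\text{almost everywhere}.
\end{equation}

We use Lemma~\ref{L3}. Outside $U_1\cup\dots\cup U_k$ we have $|R|+|R'|\le c$ and $g\asymp1$. If $\theta_j\ge0$, then $|\mu-b|\le c|x-\xi_j|$ on $U_j\setminus\{\xi_j\}$ by \eqref{choice}. Hence $R$ is continuous at $\xi_j$ and $|R'|\le c\,g$ on $U_j$, while $g$ is bounded away from zero there. If $\theta_j<0$, then $g(x)\to0$ as $x\to\xi_j$, so $R$ is again continuous at $\xi_j$. By \eqref{choice}, the function $\mu-b$ has a negative limit from the right and a positive limit from the left at $\xi_j$. Therefore, for some $d>0$, almost everywhere on $U_j$,
\[
R'(x)\le-d\,\frac{g(x)}{|x-\xi_j|}+c\,g(x)\quad\text{and}\quad|R'(x)|\le c\,|x-\xi_j|^{|a_j|-1}.
\]
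Since $g(x)/|x-\xi_j|\asymp|x-\xi_j|^{|a_j|-1}$ is bounded away from zero on $U_j$, the claim follows.

Take $\lambda=\lambda_0$ and apply Proposition~\ref{P1} to $Y^1=\max(X,\eul)$ and $Y^2=\min(X,\eul)$. We have
\[
Z^j=R(Y^j_T)+g(Y^j_T)\cdot(\beta^j_T-\mu(Y^j_T)).
\]
By \eqref{maxmin}, the expected absolute values of the last term for $j=1$ and $j=2$ add up to $S_n$, which is finite. Thus \eqref{ito} and \eqref{R} give
\[
\lambda_0\int gD_T\le\int R'D_T+S_n\le\lambda_0\int gD_T-c_1\int D_T+S_n.
\]
Hence
\begin{equation}\label{err}
\int_0^\infty\lambda_0e^{-\lambda_0t}\,\EE\bigl[|X_t-\eul_t|\bigr]\,dt=\int D_T\le S_n/c_1,
\end{equation}
and \eqref{rate1} follows from Proposition~\ref{P3}.

Assume now that $\theta\ge0$ on $\R$, and put $\Delta=X-\eul$ and $E_t=|\mu(\eul_t)-\mu(\eul_\ut)|$. Then $g$ is bounded away from zero, so $\EE[E_T]\le c\,S_n$. Outside $\{\xi_1,\dots,\xi_k\}$, the function $\mu$ is the sum of a Lipschitz continuous function and a non-decreasing function. By Lemma~\ref{L4}, neither $X$ nor $\eul$ spends positive time in this set. Hence $\frac d{dt}|\Delta_t|\ge-c|\Delta_t|-E_t$ for almost all $t$. We integrate this inequality from $t\in[0,1]$ to $t'\in[1,2]$ and average over $t'$ to obtain
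\[
\sup_{t\in[0,1]}|\Delta_t|\le c\int_0^2(|\Delta_s|+E_s)\,ds.
\]
Now \eqref{rate2} follows from \eqref{err} and Proposition~\ref{P3}.\qed

\subsection{Proof of Theorem~\ref{T5}}\label{S65}

We may assume $n\ge4$, since the $\sigma$-fields in the theorem increase with $n$. Take $K=\max(\nu,1/\nu)$. On an extension of the probability space let $L'$ be a Cauchy process that agrees with $L$ on $[h,\infty)$ and whose path on $[0,h]$ is, given $L_h$, an independent copy of the path of $L$ on $[0,h]$. Let $X'$ be the strong solution of \eqref{sde} driven by $L'$. Then $(X_t,V)$ and $(X'_t,V)$ have the same law, and hence
\begin{equation}\label{tri}
\EE\bigl[|X_t-V|\bigr]\ge\tfrac12\,\EE\bigl[|X_t-X'_t|\bigr].
\end{equation}
Let $Y^1_t$ and $Y^2_t$ be the maximum and the minimum of $X_{h+t}$ and $X'_{h+t}$. These processes have drifts $\mu(Y^1)$ and $\mu(Y^2)$ and are driven by the same Cauchy process $L_{h+\cdot}-L_h$, and $Y^1_0-Y^2_0\le2\nu h$. Since $\mu$ is non-decreasing, so is the function $d(t)=\EE[Y^1_t-Y^2_t]$. With $D_0$ and $D_T$ as in Proposition~\ref{P1} we put
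\[
S=\int|u|^{-\theta}D_0(u)\,du,\qquad I(\lambda)=\int D_T=\int_0^\infty\lambda e^{-\lambda t}d(t)\,dt.
\]
By \eqref{tri} it suffices to prove that
\begin{equation}\label{two}
S=c_*h^{1-\theta}\text{ for some }c_*\in(0,\infty)\text{ not depending on }n,\quad\text{and}\quad S\le c\,d(1/2).
\end{equation}

By the scaling property of $L$ and by pathwise uniqueness, the law of $(X_h,X'_h)/h$ does not depend on $h$. Hence $S=c_*h^{1-\theta}$ with a finite $c_*$. To see that $c_*>0$ we take $h=1$ and show that $\PP(X_1\ne X'_1)>0$. The events
\[
B_\pm=\{\pm L_s>\nu\text{ for all }s\in[1/8,7/8]\}
\]
have positive probability. On $B_\pm$ we have $\pm X_s>0$ for $s\in[1/8,7/8]$, and therefore $\pm(X_1-L_1)\ge\nu/2$. The increment $L_1-L_{7/8}$ is independent of $\F_{7/8}$ and has a positive density, so $\PP(B_\pm\,|\,L_1)>0$ almost surely. By conditional independence, $X_1-X'_1\ge\nu$ holds with positive probability.

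For the second part of \eqref{two} we apply Proposition~\ref{P1} three times. First take $b=\mu$. Then $\Psi_b(z)=(-iz)^{-\theta}$, and \eqref{ito} gives, for every $\lambda\ge1$,
\begin{equation}\label{lb1}
\int|u|^{-\theta}D_T(u)\,du=S.
\end{equation}

Second, take $b$ as in Lemma~\ref{L3} with $k=1$, $\xi_1=0$ and $b(0\pm)=\mp1/\nu$. Then $a_1=\theta-1$, and $g_b$ is bounded. The function $R=g_b\cdot(\mu-b)$ equals $(\nu+1/\nu)\,g_b\cdot\sgn$ on $U_1\setminus\{0\}$. By Lemma~\ref{L3} it is bounded and locally absolutely continuous, and $R'(u)\ge c_2|u|^{-\theta}-c$ almost everywhere for some $c_2>0$. By \eqref{ito} and \eqref{lb1},
\[
c\,\lambda I(\lambda)\ge\lambda\int g_b\cdot(D_T-D_0)=\int R'D_T\ge c_2S-c\,I(\lambda).
\]
Hence, with $c$ independent of $\lambda\ge1$,
\begin{equation}\label{lb2}
S\le c\,\lambda I(\lambda).
\end{equation}

Third, take $b$ and $\lambda=\lambda_0$ as in Section~\ref{S64}. Then $g_b(u)\le c\,(1+|u|^{-\theta})$, and \eqref{ito} and \eqref{R} give
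\[
c_1I(\lambda_0)\le\lambda_0\int g_bD_0\le c\,(S+d(0)).
\]
Since $d$ is non-decreasing, we obtain for $\lambda\ge\lambda_0$ that
\[
I(\lambda)\le d(1/2)+\frac\lambda{\lambda_0}\,e^{-(\lambda-\lambda_0)/2}I(\lambda_0)\le d(1/2)+c\,\lambda e^{-\lambda/2}\bigl(S+d(1/2)\bigr).
\]
We insert this bound into \eqref{lb2} and fix $\lambda$ so large that the resulting coefficient of $S$ on the right-hand side is at most $1/2$. This proves \eqref{two} and the theorem.\qed

\section{Proof of Lemmas~\ref{L1}, \ref{L2} and~\ref{L3}}\label{S7}

We use the classical fact that a function in the Hardy space $H^p$ of the unit disc, $1\le p\le\infty$, has non-tangential boundary values almost everywhere and is their Poisson integral, see, e.g.,~\cite[Chapters 1--3]{D70}. A conformal map of the disc onto $\HH$ that sends $0$ to $i$ maps the normalized arc length measure to $P_i(u)\,du$.

\subsection{Proof of Lemma~\ref{L1}}
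The function $v=\Re(f^p)$ is harmonic and satisfies
\[
\cos(p\arctan K)\,|f|^p\le v\le|f|^p.
\]
After the transfer to the disc, the mean value property of $v$ shows that $f\in H^p$ and $P_i[|f|^p]\le c\,|f(i)|^p$. The same applies to $1/f$, so the boundary values of $f$ are non-zero almost everywhere. The last estimate follows from Harnack's inequality $v(iy)\le y\,v(i)$ for $y\ge1$.\qed

\subsection{Proof of Lemma~\ref{L2}}
Choose $\gamma\in(0,\pi)$ with $|\arg f|\le\gamma$. The function $s=f^{-1/2}$ satisfies $|\arg s|\le\gamma/2<\pi/2$. By Lemma~\ref{L1}, applied with a suitable $K$, the functions $s$ and $f$ have finite non-zero boundary values almost everywhere.

For $\delta>0$ put $f_\delta=(s+\delta)^{-2}$. Since $\Re s>0$, we have $|s+\delta|\ge\max(|s|,\delta)$ and $|\arg(s+\delta)|\le|\arg s|$. Hence $f_\delta$ is bounded and holomorphic, so that $\Im f_\delta(z)=P_z[\Im f_\delta]$. Furthermore, $|f_\delta|\le|f|$ and $|\arg f_\delta|\le|\arg f|$. Since $t/\sin t$ increases on $(0,\pi)$, we have almost everywhere on $\R$
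\[
|\Im f_\delta|\le|f|\cdot|\arg f|\le\frac\gamma{\sin\gamma}\,|\Im f|.
\]
The claim follows by dominated convergence as $\delta\to0$.\qed

\subsection{Proof of Lemma~\ref{L3}}
Put $\varphi=\arctan b$ and $H\varphi(x)=\frac1\pi\,\mathrm{p.v.}\int\varphi(u)/(u-x)\,du$. Since $\varphi$ has compact support, $g_b$ is a positive constant multiple of $e^{H\varphi}\cos\varphi$. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ on $[-3r,3r]$. Then, almost everywhere,
\[
\varphi=\varphi_0+\frac\pi2\sum_{j=1}^ka_j\,(\chi\cdot\sgn)(\cdot-\xi_j)
\]
with $\varphi_0\in C_c^\infty(\R)$. The function $H\varphi_0$ is smooth and bounded and has a bounded derivative. The function $\frac\pi2H(\chi\cdot\sgn)$ has the same properties outside every neighbourhood of $0$. For $|x|<3r$ we have
\[
\frac12\,\mathrm{p.v.}\int_{-3r}^{3r}\frac{\sgn(u)}{u-x}\,du=-\ln|x|+\frac12\ln(9r^2-x^2),
\]
so that $\frac\pi2H(\chi\cdot\sgn)(x)+\ln|x|$ is smooth on $(-3r,3r)$. Finally, $\cos\varphi$ is bounded away from zero, is constant on each component of $U_j\setminus\{\xi_j\}$, and has a bounded derivative elsewhere. These facts imply all assertions of the lemma.\qed

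\end{document}
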